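\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\card}[1]{\left|#1\right|}

\begin{document}

\title{Incidence matrices of forests and a problem of Pouzet and Thi\'ery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Pouzet and Thi\'ery asked in 2001 whether the incidence matrix of
  two-component forests versus trees on $n$ vertices has full rank, for
  labelled and for unlabelled graphs. The entries of the unlabelled
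  matrix are covering numbers in the sense of Kocay, and its rows give
  equations that the deck of a graph imposes on its spanning trees.

  Let $G$ be a connected graph on $n$ vertices, let $0\le p\le n-2$, and
  let $W_p(G)$ be the inclusion matrix whose rows are the $p$-edge
  forests of $G$ and whose columns are the spanning trees of $G$. We
  determine exactly when this matrix has full rank. Its rows are
  linearly independent if and only if $G$ is $(p+1)$-connected, and its
  columns are linearly independent if and only if any two spanning trees
  differ in at most $p$ edges. The complete graph gives a positive
  answer to both questions of Pouzet and Thi\'ery.

  We also settle their question about independent sets in finite vector
  spaces, and we apply the rank theorem to count unlabelled graphs by
  their number of components.
\end{abstract}

\section{Introduction}

The following problem was posed by Pouzet and Thi\'ery \cite{PT}. Let
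$M_n$ be the matrix whose rows are indexed by the labelled forests with
$n$ vertices and $n-2$ edges, and whose columns are indexed by the
labelled trees with $n$ vertices. The entry in row $F$ and column $T$ is
the number of edges of $T$ whose deletion gives $F$. Let $\overline M_n$
be defined in the same way for unlabelled forests and trees. Do $M_n$
and $\overline M_n$ have full rank for every $n$? The question reappears
as a conjecture in Thi\'ery's habilitation thesis
\cite[Conjecture~1.4]{ThieryHDR}. Pouzet and Thi\'ery also ask, more
generally, for which matroids and which $p$ and $q$ the incidence matrix
of independent $p$-sets versus independent $q$-sets has full rank, and
they single out finite vector spaces as an unresolved case.

Full rank was verified in \cite{PT} for $M_n$ with $n\le6$ and for
$\overline M_n$ with $n\le19$; the last of these matrices has $241029$
rows and $317955$ columns. It is also stated there that the rows
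belonging to forests with an isolated vertex are independent. The
classical result in this area is due to Gottlieb \cite{Gottlieb} and
Kantor \cite{Kantor}: for $p\le q$, the inclusion matrix of $p$-subsets
versus $q$-subsets of an $r$-set has independent rows when $p+q\le r$.
Applied inside each basis, it gives the same conclusion for every
matroid of rank $r$ (compare Hausel \cite{Hausel}). The matrix $M_n$ is
as far from this range as possible, since there $p=r-1$ and $q=r$.

The problem comes from graph reconstruction. Kocay \cite{Kocay82}
conjectured that the deck of a graph determines how many of its spanning
trees belong to each isomorphism class. His lemma \cite{Kocay81}
supplies linear equations for these unknowns, with \emph{covering
numbers} as coefficients. Covering a tree by a two-component forest and
one more edge produces exactly the matrix $\overline M_n$. So the
conjecture of Thi\'ery says that none of these equations is redundant.

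Our starting point is the idea of Oliveira and Thatte \cite{OT} that the
rank of a matrix of covering numbers counts classes of unlabelled
graphs. They study the kernel of such a matrix by taking differences of
Kocay's equations, and they show that the largest attainable rank is the
number of distinct decks. To reach that rank they let the total number
of edges in a covering sequence vary, so their theorem does not apply to
a block such as $\overline M_n$, in which this number is fixed. In this
paper we compute the rank of that block, and we then use it, as they do,
to bound a number of classes from below.

We prove that $M_n$ and $\overline M_n$ have independent rows for every
$n$. This is a special case of a theorem about arbitrary graphs. Let $G$
be connected on $n$ vertices, let $0\le p\le n-2$, and let $W_p(G)$ be
the inclusion matrix of $p$-edge forests versus spanning trees of $G$.
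We show that the rows of $W_p(G)$ are independent if and only if $G$ is
$(p+1)$-connected, and that its columns are independent if and only if
any two spanning trees differ in at most $p$ edges
(Theorem~\ref{t:main}). The main step is short. We subtract the
equations of two spanning trees that differ only in where one leaf is
attached. The difference is an equation of the same kind on a graph with
one vertex fewer, and induction shows that a vector in the kernel does
not change when a leaf is moved.

Several of our results hold for matroids. The same induction gives full
rank for all $p<q$ in every finite vector space. The obstruction to
independent rows is valid in every matroid, and the criterion for
independent columns is valid for all $p$ and $q$ in every matroid
representable over $\rr$.

Small values of $p$ have been met in optimisation. For $p=1$ the
criterion for independent rows is the familiar fact that the spanning
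tree polytope of a graph with $m$ edges has dimension $m-1$ exactly when
the graph is $2$-connected. For $p=2$ and complete graphs it is closely
related to the description, by \'Custi\'c and Punnen \cite{CP}, of the
quadratic spanning tree problems that are equivalent to linear ones.

The use of equivariant matrices of full rank to compare numbers of
orbits is well established; see Stanley \cite{Stanley}. We apply it to
\emph{bridge-addable} classes, which are closed under adding an edge
between two components. Among the labelled $n$-vertex graphs of such a
class, the proportion of connected graphs is at least $e^{-1}$
\cite{MSW}, and at least $e^{-1/2}-o(1)$ \cite{ChP}. For unlabelled
graphs, McDiarmid \cite{McD} proved the bound $1/(2n)$ and conjectured a
constant bound. The rank theorem shows that the number of unlabelled
graphs in the class is non-increasing in the number of components, and
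it places the best constant between $1/4$ and $11/37$.

Finally, we indicate what is not proved here. Kocay's conjecture does
not follow from our theorem: already $\overline M_9$ has $46$ rows and
$47$ columns. We also do not know whether, in a general matroid, the
separations of Lemma~\ref{l:separation} are the only obstruction to
independent rows.

\section{Preliminaries}

All graphs are finite and have no loops. Parallel edges are allowed,
except when we speak of unlabelled graphs, decks or bridge-addable
classes; there all graphs are simple. We write $v(G)$ and $e(G)$ for the
numbers of vertices and edges of $G$. Ranks of matrices are taken over
$\rr$. A matrix has \emph{full rank} if its rows or its columns are
linearly independent.

\begin{defn}[Forests and connectivity]
  A \emph{$p$-forest} of $G$ is a set of $p$ edges of $G$ that contains
  no cycle, where two parallel edges count as a cycle. We regard it as a
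  spanning subgraph of $G$. The graph $G$ is \emph{$k$-connected} if
  $v(G)\ge k+1$ and $G-S$ is connected for every set $S$ of fewer than
  $k$ vertices.
\end{defn}

In a $k$-connected graph every vertex has at least $k$ distinct
neighbours. If $k\ge2$, deleting a vertex leaves a $(k-1)$-connected
graph.

For matroid terminology see Oxley \cite{Oxley}. We use two standard
facts: any two bases of a matroid are joined by a sequence of bases in
which each step exchanges one element, and the independent sets of any
given size are themselves the bases of a matroid. The forests of a graph
are the independent sets of its cycle matroid, which is representable
over $\rr$.

\begin{defn}[Incidence matrices]\label{d:matrix}
  Let $M$ be a matroid of rank $r$, and let $\mci_p$ be the family of
  its independent $p$-sets. For $0\le p\le q\le r$, the matrix
  $W_{p,q}(M)$ has rows indexed by $\mci_p$ and columns indexed by
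  $\mci_q$. Its entry in row $F$ and column $B$ is $1$ if
  $F\subseteq B$, and $0$ otherwise. A \emph{$(p,q)$-relation} is a
  function $f:\mci_p\to\rr$ such that
  \begin{equation}\label{e:relation}
    \sum_{F\subseteq B,\ \card{F}=p} f(F)=0
    \qquad\text{for every } B\in\mci_q.
  \end{equation}
  For a connected graph $G$ on $n$ vertices we use the same terms for
  its cycle matroid, and we put $W_p(G)=W_{p,n-1}(G)$.
\end{defn}

Thus the rows of $W_{p,q}(M)$ are independent if and only if every
$(p,q)$-relation is zero. The labelled matrix of Pouzet and Thi\'ery is
$M_n=W_{n-2}(K_n)$.

\begin{lem}\label{l:top}
  Let $M$ have rank $r$, and let $p\le q\le r$. Every $(p,q)$-relation
  is a $(p,r)$-relation.
\end{lem}

\begin{proof}
  Add the equations (\ref{e:relation}) over all $q$-subsets of a basis.
  Each $p$-subset of the basis is counted $\binom{r-p}{q-p}>0$ times.
\end{proof}

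We next recall the link with reconstruction. The \emph{deck} of $G$ is
the multiset of its unlabelled vertex-deleted subgraphs, and a parameter
is \emph{reconstructible} if it is determined by the deck. Let $s(H,G)$
be the number of subgraphs of $G$ isomorphic to $H$.

\begin{defn}[Covering numbers]
  For a sequence of graphs $\mcf=(F_1,\ldots,F_m)$, the \emph{covering
  number} $c(\mcf,H)$ is the number of sequences $(H_1,\ldots,H_m)$ of
  subgraphs of $H$ with union $H$ and with $H_i\cong F_i$ for all $i$.
\end{defn}

Let $F$ be a forest with $n$ vertices and two components, and let $T$ be
a tree with $n$ vertices. A copy of $F$ in $T$ misses exactly one edge.
Hence $c((F,K_2),T)=s(F,T)$, and this is the entry of $\overline M_n$ in
row $F$ and column $T$.

\begin{lem}[Kelly \cite{Kelly}, Kocay \cite{Kocay81}; see
  \cite{Bondy}]\label{l:known}
  Let $G$ have $n\ge3$ vertices. Then $e(G)$ is reconstructible, and so
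  is $s(H,G)$ for every disconnected graph $H$ on $n$ vertices.
\end{lem}

\section{On the rank of the incidence matrices}

\subsection{High connectivity implies independent rows}

Let $F$ be a forest of $G$, and let $v$ be a vertex incident with
exactly one edge $e$ of $F$. A \emph{leaf move} replaces $e$ by another
edge $e'$ of $G$ incident with $v$. Since $v$ is isolated in $F-e$, the
result is again a forest, and the move can be reversed. We call two
forests \emph{equivalent} if a sequence of leaf moves takes one to the
other.

\begin{lem}\label{l:moves}
  If $p\ge1$ and $G$ is $(p+1)$-connected, then any two $p$-forests of
  $G$ are equivalent.
\end{lem}

\begin{proof}
  For a set $S$ of $p$ vertices, an \emph{$S$-forest} is obtained by
  choosing, for each $v\in S$, one edge from $v$ to a vertex outside
  $S$. Such edges exist because $v$ has at least $p+1$ neighbours. Every
  vertex of $S$ has degree one in an $S$-forest, so all $S$-forests for
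  a given $S$ are equivalent. It remains to prove two statements:
  \begin{enumerate}
  \item[(\emph{i})] every $p$-forest is equivalent to an $S$-forest for
    some $S$; and
  \item[(\emph{ii})] the equivalence class of the $S$-forests does not
    depend on $S$.
  \end{enumerate}

  \noindent\emph{Proof of} (\emph{i}): Choose a root in each component
  of the forest, and let $S$ be the set of the $p$ vertices that are not
  roots. Go through $S$ in order of non-increasing distance from the
  roots. At each $v\in S$, replace the edge from $v$ to its parent by an
  edge from $v$ to a vertex outside $S$. When $v$ is reached, its
  children have already been attached outside $S$, so $v$ has degree one
  and the replacement is a leaf move. The process ends with an
  $S$-forest.

  \medskip

  \noindent\emph{Proof of} (\emph{ii}): Let $a\in S$ and $b\notin S$. We
  show that $S$ and $S-a+b$ give the same class; repeating this proves
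  (\emph{ii}). We use induction on the distance from $a$ to $b$ in $G$.

  Suppose that $a$ and $b$ are adjacent. Each $u\in S-a$ has a neighbour
  outside $S+b$, because $S+b-u$ has only $p$ elements. Choose one such
  edge for each $u$, and add an edge joining $a$ to $b$. The result is
  both an $S$-forest and an $(S-a+b)$-forest.

  Otherwise, let $c$ be the neighbour of $a$ on a shortest path to $b$.
  If $c\notin S$, pass from $S$ to $S-a+c$ and then to $S-a+b$. If
  $c\in S$, pass from $S$ to $S-c+b$ and then to $S-a+b$. Each of these
  steps preserves the class, by induction.
\end{proof}

\begin{thm}\label{t:rows}
  Let $G$ be a $(p+1)$-connected graph on $n$ vertices, where $p\ge0$.
  Then the rows of $W_{p,q}(G)$ are linearly independent for every $q$
  with $p\le q\le n-1$.
\end{thm}

\begin{proof}
  By Lemma~\ref{l:top}, it is enough to show that every
  $(p,n-1)$-relation $f$ is zero. We use induction on $p$. If $p=0$,
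  then the equation of any spanning tree reads $f(\emptyset)=0$.

  Let $p\ge1$. Fix a vertex $v$ and two edges $e,e'$ incident with $v$.
  For every spanning tree $T$ of $G-v$, the set $T+e$ is a spanning tree
  of $G$. Its equation is
  \[
  \sum_{F\subseteq T,\ \card{F}=p} f(F)
  \;+\sum_{F\subseteq T,\ \card{F}=p-1} f(F+e)\;=\;0.
  \]
  The first sum does not depend on $e$. Subtracting the equation of
  $T+e'$, we obtain
  \[
  \sum_{F\subseteq T,\ \card{F}=p-1}\bigl(f(F+e)-f(F+e')\bigr)=0.
  \]
  Thus $F\mapsto f(F+e)-f(F+e')$ is a $(p-1,n-2)$-relation of $G-v$.
  This graph is $p$-connected, so by induction
  \[
  f(F+e)=f(F+e')\qquad\text{for every $(p-1)$-forest $F$ of $G-v$.}
  \]
  Since $v$, $e$ and $e'$ were arbitrary, $f$ is unchanged by leaf
  moves. By Lemma~\ref{l:moves}, $f$ is constant. The equation of one
  spanning tree now says that $\binom{n-1}{p}$ times this constant is
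  zero.
\end{proof}

\begin{cor}\label{c:PT}
  Let $0\le p<q\le n-1$. The incidence matrix of $p$-edge forests versus
  $q$-edge forests on $n$ vertices has independent rows. So does the
  matrix $(s(F,H))$, where $F$ and $H$ range over the unlabelled
  $n$-vertex forests with $p$ and $q$ edges respectively. In particular,
  $M_n$ and $\overline M_n$ have full rank for every $n\ge2$.
\end{cor}

\begin{proof}
  The graph $K_n$ is $(p+1)$-connected, so Theorem~\ref{t:rows} gives
  the first statement. Suppose that $\sum_F g(F)s(F,H)=0$ for every
  unlabelled $H$. Give each labelled $p$-forest the value that $g$ takes
  on its isomorphism class. This is a $(p,q)$-relation of $K_n$, so
  $g=0$.
\end{proof}

Let $t_n$ be the number of unlabelled trees on $n$ vertices, and let
$u_n$ be the number of unlabelled forests with $n$ vertices and two
components.

\begin{cor}\label{c:kocay}
  Let $n\ge3$. There is a set of $t_n-u_n$ trees on $n$ vertices with
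  the following property. If two $n$-vertex graphs have the same deck
  and contain equally many copies of each tree in this set, then they
  contain equally many copies of every $n$-vertex tree.
\end{cor}

\begin{proof}
  Let $F$ be a two-component forest on $n$ vertices. Counting the pairs
  formed by a copy of $F$ in $G$ and an edge outside that copy gives
  \[
  (e(G)-n+2)\,s(F,G)=\sum_H s(F,H)\,s(H,G),
  \]
  where $H$ ranges over the unlabelled graphs with $n$ vertices and
  $n-1$ edges. Each such $H$ is a tree or is disconnected. By
  Lemma~\ref{l:known}, the sum $\sum_T s(F,T)s(T,G)$ over trees is
  therefore reconstructible. These $u_n$ linear forms have coefficient
  matrix $\overline M_n$. By Corollary~\ref{c:PT}, some $u_n$ of its
  columns form a non-singular matrix. The trees indexing the other
  columns have the required property.
\end{proof}

\begin{example}
  Let $Y$ be the tree obtained from $K_{1,3}$ by subdividing one edge.
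  The matrix $\overline M_5$ is
  \[
  \begin{array}{c|ccc}
    & P_5 & Y & K_{1,4}\\ \hline
    K_1\cup P_4 & 2&2&0\\
    K_1\cup K_{1,3} & 0&1&4\\
    K_2\cup P_3 & 2&1&0
  \end{array}
  \]
  Its determinant is $8$. Hence its three equations determine the number
  of spanning trees of each type from the deck of any graph on five
  vertices.
\end{example}

In a vector space, hyperplanes take the place of vertex-deleted
subgraphs. The next statement covers both the matroid of all non-zero
vectors and the projective geometry.

\begin{thm}\label{t:vector}
  Let $V$ be a vector space of dimension $d$ over a finite field. Let
  $E$ be a set of non-zero vectors that meets every one-dimensional
  subspace, and let $M$ be the matroid of linear independence on $E$.
  Then the rows of $W_{p,q}(M)$ are linearly independent whenever
  $0\le p<q\le d$.
\end{thm}

\begin{proof}
  By Lemma~\ref{l:top}, it is enough to show that every $(p,d)$-relation
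  $f$ is zero. We use induction on $p$, for all $d>p$ at once. The case
  $p=0$ is immediate.

  Let $p\ge1$. Take $F_0\in\mci_{p-1}$ and two vectors $e,e'\in E$
  outside the span of $F_0$. Among the linear forms vanishing on $F_0$,
  those vanishing on $e$ and those vanishing on $e'$ form two proper
  subspaces. No vector space is the union of two proper subspaces, so
  some hyperplane $H$ contains $F_0$ and avoids both $e$ and $e'$.

  For every basis $B\subseteq E$ of $H$, subtract the equation of $B+e'$
  from that of $B+e$. As before, we find that
  $F\mapsto f(F+e)-f(F+e')$ is a $(p-1,d-1)$-relation of the matroid on
  $E\cap H$. It is zero by induction, so $f(F_0+e)=f(F_0+e')$. Any two
  members of $\mci_p$ are joined by single exchanges. Hence $f$ is
  constant, and therefore zero.
\end{proof}

\subsection{The existence of dependent rows and columns}

We now show that the connectivity assumed in Theorem~\ref{t:rows} is
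necessary. The obstruction is what matroid theorists call a vertical
separation.

\begin{lem}\label{l:separation}
  Let $M$ be a matroid with rank function $\rho$ and rank $r$, and let
  $p<r$. Suppose that its ground set has a partition $(X,Y)$ with
  \[
  \rho(X)<r,\qquad \rho(Y)<r,\qquad \rho(X)+\rho(Y)-r<p.
  \]
  Then the rows of $W_{p,r}(M)$ are linearly dependent.
\end{lem}

\begin{proof}
  Let $a$ and $b$ be the least and the greatest value of
  $\card{B\cap X}$ over all bases $B$. By basis exchange, every integer
  between $a$ and $b$ is also a value. We have $a\ge r-\rho(Y)\ge1$ and
  $b\le\rho(X)\le r-1$. The number of values, $m=b-a+1$, is therefore at
  most $p$.

  Let $J$ be the set of integers $j$ with
  $\max\{0,a-r+p\}\le j\le\min\{p,b\}$. For $j\in J$, there is an
  integer $t$ in both $[a,b]$ and $[j,j+r-p]$. A basis with $t$ elements
  in $X$ then has a $p$-subset with exactly $j$ elements in $X$. So
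  every $j\in J$ equals $\card{F\cap X}$ for some $F\in\mci_p$.
  Moreover,
  \[
  \card{J}-1=\min\{p,\;b,\;r-a,\;b-a+r-p\}\ge m.
  \]
  Hence the $m$ homogeneous equations
  \[
  \sum_{j\in J}\varphi(j)\binom{t}{j}\binom{r-t}{p-j}=0
  \qquad(a\le t\le b)
  \]
  have a non-zero solution $\varphi$. Put $\varphi(j)=0$ for
  $j\notin J$. Then $f(F)=\varphi(\card{F\cap X})$ is a non-zero
  $(p,r)$-relation.
\end{proof}

For the columns we use the classical determinant identity behind the
multiple exchange property of bases (compare Greene \cite{Greene}).

\begin{thm}\label{t:columns}
  Let $M$ be a matroid of rank $r$ that is representable over $\rr$, and
  let $0\le p\le q\le r$. The columns of $W_{p,q}(M)$ are linearly
  independent if and only if $\card{B\setminus B'}\le p$ for all
  $B,B'\in\mci_q$.
\end{thm}

\begin{proof}
  Represent $M$ by real vectors, and apply a generic linear map to
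  $\rr^q$. This preserves independence and dependence of all sets of
  size at most $q$, so we may assume that $q=r$.

  Suppose first that any two bases differ in at most $p$ elements. For a
  set $F$, let $x_F$ be the function on bases that is $1$ on the bases
  containing $F$ and $0$ on the others. The rows of $W_{p,r}(M)$ are the
  functions $x_F$ with $F\in\mci_p$. If $\card{F}=i\le p$, then
  \[
  \sum_{F'\in\mci_p,\ F'\supseteq F}x_{F'}=\binom{r-i}{p-i}x_F.
  \]
  Thus the row space contains every polynomial of degree at most $p$ in
  the functions $x_{\{e\}}$. For a fixed basis $B$, the function
  $B'\mapsto\card{B\setminus B'}$ equals $r-\sum_{e\in B}x_{\{e\}}$.
  Hence the row space contains
  \[
  B'\longmapsto\prod_{j=1}^{p}\Bigl(1-\frac{\card{B\setminus B'}}{j}\Bigr),
  \]
  which is $1$ at $B$ and $0$ at every other basis. So the columns are
  independent.

  Conversely, let $B,B'$ be bases with $d=\card{B\setminus B'}>p$. Put
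  $I=B\cap B'$ and $D=B\mathbin{\triangle}B'$. The quotient of $\rr^r$
  by the span of $I$ has dimension $d$. Let $A$ be the $d\times2d$
  matrix whose columns are the images of the elements of $D$ in this
  quotient. For a $d$-set $Y\subseteq D$, the minor $\det A_Y$ is
  non-zero if and only if $I\cup Y$ is a basis. Take variables
  $z=(z_e)_{e\in D}$. Laplace expansion gives
  \[
  \Phi(z):=\det\begin{pmatrix}A\\ A\,\mathrm{diag}(z)\end{pmatrix}
  =\sum_{Y\subseteq D,\ \card{Y}=d}h(Y)\prod_{e\in Y}z_e,
  \qquad h(Y)=\pm\det A_Y\,\det A_{D\setminus Y}.
  \]
  So $h(Y)\neq0$ only if $I\cup Y$ is a basis, and
  $h(B\setminus B')\neq0$.

  Adding $t$ times the upper rows to the lower rows shows that $\Phi$ is
  unchanged when $t$ is added to every variable. For $Z\subseteq D$ with
  $\card{Z}<d$, compare the coefficients of
  $t^{d-\card{Z}}\prod_{e\in Z}z_e$. This gives
  \begin{equation}\label{e:null}
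    \sum_{Y\supseteq Z}h(Y)=0.
  \end{equation}
  Now form the combination of columns in which the basis $I\cup Y$ has
  coefficient $h(Y)$. Its entry in row $F$ is zero if
  $F\not\subseteq I\cup D$. Otherwise the entry is the sum
  (\ref{e:null}) with $Z=F\cap D$, and $\card{Z}\le p<d$. Hence the
  columns are dependent.
\end{proof}

\begin{thm}\label{t:main}
  Let $G$ be a connected graph on $n$ vertices, and let
  $0\le p\le n-2$.
  \begin{enumerate}
  \item[(i)] The rows of $W_p(G)$ are linearly independent if and only
    if $G$ is $(p+1)$-connected.
  \item[(ii)] The columns of $W_p(G)$ are linearly independent if and
    only if $\card{T\setminus T'}\le p$ for all spanning trees $T,T'$ of
    $G$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Part (ii) is a case of Theorem~\ref{t:columns}, and one direction of
  (i) is Theorem~\ref{t:rows}. Suppose that $G$ is not
  $(p+1)$-connected. Since $n\ge p+2$ and $G$ is connected, its vertex
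  set splits into non-empty sets $A,S,B$ such that $\card{S}\le p$ and
  no edge joins $A$ to $B$. Let $X$ be the set of edges with an end in
  $A$, and let $Y$ be the set of all other edges. The cycle matroid has
  rank $r=\card{A}+\card{B}+\card{S}-1$, and
  \[
  \rho(X)\le\card{A}+\card{S}-1,\qquad
  \rho(Y)\le\card{B}+\card{S}-1.
  \]
  Both ranks are less than $r$, and
  $\rho(X)+\rho(Y)-r\le\card{S}-1<p$. By Lemma~\ref{l:separation}, the
  rows of $W_p(G)$ are dependent.
\end{proof}

\begin{example}
  Let $G$ be $K_6$ with one edge deleted. The matrix $W_4(G)$ has $792$
  rows and $864$ columns, so its shape allows independent rows. But $G$
  is not $5$-connected, and the rank is less than $792$. More generally,
  the complete graph is the only connected simple graph on $n$ vertices
  for which $W_{n-2}$ has independent rows.
\end{example}

\subsection{Large rank implies many connected graphs}

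We finish by turning the rank into a lower bound on a number of
isomorphism classes. Grouping graphs by their bridgeless parts, as in
the next proof, is a device of Balister, Bollob\'as and Gerke
\cite{BBG}.

\begin{lem}\label{l:injection}
  There is an injection $\beta$ from the unlabelled graphs with two
  components to the unlabelled connected graphs such that $\beta(D)$ is
  obtained from $D$ by adding an edge between its components.
\end{lem}

\begin{proof}
  Fix $n$, and consider the matrix of covering numbers
  $c((D,K_2),C)$, restricted as follows. The rows are the two-component
  graphs $D$ on $n$ vertices, the columns are the connected graphs $C$
  on $n$ vertices, and an entry is replaced by zero unless
  $e(C)=e(D)+1$. The entry in row $D$ and column $C$ is then the number
  of bridges $e$ of $C$ with $C-e\cong D$. We claim that the rows are
  independent.

  Suppose that $\sum_e f(C-e)=0$ for every $C$, where $e$ runs over the
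  bridges of $C$. Take a two-component graph $D$, and let $D_0$ be
  obtained from it by deleting all bridges. Let $P_1,\ldots,P_m$ be the
  components of $D_0$, so that $m\ge2$. Form a graph $K$ on the vertices
  $P_1,\ldots,P_m$, with one edge for each pair of vertices of $D$ that
  lie in different components of $D_0$. Any two vertices of $K$ are
  adjacent, so $K$ is $(m-1)$-connected.

  If $T$ is a spanning tree of $K$, then $D_0+T$ is connected and its
  bridges are exactly the edges of $T$. Hence $F\mapsto f(D_0+F)$ is an
  $(m-2,m-1)$-relation of $K$. It is zero by Theorem~\ref{t:rows}. The
  bridges of $D$ form an $(m-2)$-forest of $K$, so $f(D)=0$. This proves
  the claim.

  The matrix therefore has a non-singular square submatrix that uses all
  its rows. A non-zero term in the determinant of this submatrix gives
  the injection.
\end{proof}

For unlabelled connected graphs $A$ and $B$, write $A*B$ for the image
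under $\beta$ of their disjoint union. Then $A*B=B*A$, and $A*B$
determines the unordered pair $\{A,B\}$. Fix a total order on unlabelled
connected graphs in which graphs with fewer vertices come first. Then
$A*B$ is larger than both $A$ and $B$.

We attach to each connected graph $C$ a \emph{word} $w(C)$, whose letters
are connected graphs. If $C=A*B$ with $A\ge B$, then $w(C)$ consists of
the letter $B$ followed by $w(A)$. If $C$ is not a product, then $w(C)$
is empty. Every letter of $w(C)$ is smaller than $C$. An \emph{ascent} of
a word $w_1,w_2,\ldots$ is a position $i$ with $w_i<w_{i+1}$.

\begin{thm}\label{t:addable}
  Let $\mca$ be a bridge-addable class that is closed under isomorphism.
  Let $a_k$ be the number of unlabelled $n$-vertex graphs in $\mca$ with
  $k$ components. Then
  \[
  a_1\ge a_2\ge\cdots\ge a_n
  \qquad\text{and}\qquad
  a_1\ge\sum_{k\ge4}a_k.
  \]
  In particular, at least a quarter of the unlabelled $n$-vertex graphs
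  in $\mca$ are connected.
\end{thm}

\begin{proof}
  Replacing two components $A,B$ of a graph in $\mca$ by $A*B$ gives a
  graph in $\mca$. Do this to the two largest components. Their product
  is the unique largest component of the result, so the original graph
  can be recovered. Hence $a_{k+1}\le a_k$.

  Now take a graph in $\mca$ with components $C_1\ge\cdots\ge C_k$,
  where $k\ge4$. We assign to it a connected graph $C\in\mca$. Products
  are bracketed from the left, and $S^j$ denotes the product of $j$
  copies of $S$.
  \begin{enumerate}
  \item[(a)] If $C_2>C_k$, let
    $C=C_1*C_2*C_k*C_{k-1}*\cdots*C_3$. Then $w(C)$ begins with
    $C_3,\ldots,C_k,C_2$. Its first ascent is at position $k-2\ge2$, and
    it rises to a letter that is at least $w_1$.
  \item[(b)] If $C_2=\cdots=C_k=S$ and $C_1\ge S^{k-2}$, let
    $C=(C_1*S^{k-2})*S$. Then $w(C)$ begins with $S,S^{k-2}$. Its first
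    ascent is at position $1$.
  \item[(c)] If $C_2=\cdots=C_k=S$ and $C_1<S^{k-2}$, let
    $C=S^{k-1}*C_1$. Then $w(C)$ consists of $C_1$, then $k-2$ copies of
    $S$, and then $w(S)$. Any ascent rises to a letter of $w(S)$, which
    is smaller than $w_1$.
  \end{enumerate}
  The word of $C$ thus identifies the case. In case (a), its first
  ascent gives $k$, and undoing $k-1$ products gives the components. In
  case (b), undoing two products gives $S$, $S^{k-2}$ and $C_1$. In case
  (c), undoing one product gives $C_1$ and $S^{k-1}$, and $S$ is the
  second letter of $w(C)$. In the last two cases $k$ is then determined
  by the numbers of vertices. So the assignment is injective, which
  proves the second inequality. Finally,
  $a_1+a_2+a_3+\sum_{k\ge4}a_k\le4a_1$.
\end{proof}

\begin{example}
  For the forests on seven vertices,
  $(a_1,\ldots,a_7)=(11,11,7,4,2,1,1)$. So the inequality $a_1\ge a_2$
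  can be tight, and the constant $1/4$ cannot be replaced by any number
  larger than $11/37$.
\end{example}

\end{document}
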